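\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\sg}{\mathsf g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title{\large\bf Global Hessian estimates for fully nonlinear oblique derivative problems:\\ interior regularity is necessary and sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
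\maketitle

\begin{abstract}
We prove global $W^{2,p}$ estimates for viscosity solutions of
$$
F(D^2u,Du,u,x)=f\ \text{ in }\Omega,\qquad \beta\cdot Du+\gamma u=g\ \text{ on }\partial\Omega,
$$
assuming neither convexity of $F$ nor any boundary estimate for a model equation. It suffices that the homogeneous equation for the recession operator have \emph{interior} $W^{2,p}$ estimates with the \emph{same} exponent. For $F=F(D^2u)$ this is also necessary. The exponent ranges over $(p_*,\infty)$, where $p_*<n$ depends only on the dimension and the ellipticity ratio. The boundary datum is taken in the trace space $W^{1-1/p,p}(\partial\Omega)$. The domain may be $C^1$, convex, or any Lipschitz domain supporting a Hardy-type inequality. Weighted estimates follow as an application.
\end{abstract}

\section{Introduction}

This paper concerns the global $W^{2,p}$ regularity of viscosity solutions of
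\begin{equation}\label{E}
\left\{\begin{array}{rcll}
F(D^2u,Du,u,x)&=&f(x)&\text{in }\Omega,\\
\beta(x)\cdot Du+\gamma(x)u&=&g(x)&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded domain, $\beta$ points into $\Omega$, and $F$ is uniformly elliptic but need not be convex. The integrability of $D^2u$ is decided by the behaviour of $F$ on large matrices. This behaviour is recorded, when the limit exists, by the \emph{recession operator}
$$
F^\sharp(X,x)=\lim_{\tau\to0^+}F_\tau(X,x),\qquad F_\tau(X,x)=\tau F(\tau^{-1}X,0,0,x).
$$

Bessa, da Silva, Frederico and Ricarte \cite[Theorem 1.2]{BSFR} obtained $u\in W^{2,p}(\Omega)$ for $n\le p<\infty$ when $\partial\Omega\in C^{2,\alpha}$, $\beta,\gamma,g\in C^{1,\alpha}$ and $\gamma\le0$. Their central hypothesis is that the oblique problem for $F^\sharp$ has $C^{1,1}$ estimates up to the boundary. Their proof also uses interior $C^{1,1}$ estimates, through \cite{PT}. We remove the boundary hypothesis and replace the interior one by a necessary and sufficient condition. We also reach exponents below $n$, the natural space of boundary data, and nonsmooth domains.

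\subsection{Assumptions and main results}

We write $x=(x',x_n)$, $B_r=B_r(0)$, $\Omega_r(x)=\Omega\cap B_r(x)$, and $d(x)$ for the distance to the boundary. The ball $aB$ is concentric with $B$ and has $a$ times its radius. Matrices carry the operator norm. Given $0<\lambda\le\Lambda$, the Pucci operators $\PP^+(X)$ and $\PP^-(X)$ are the supremum and the infimum of $\operatorname{tr}(AX)$ over $\lambda I\le A\le\Lambda I$. Let $p_0=p_0(n,\Lambda/\lambda)\in[n/2,n)$ be Escauriaza's exponent, as in (F1) below, and put
$$
p_*=\max\Big\{p_0,\ n-\frac{(n-1)\lambda}{2\Lambda}\Big\}<n .
$$

\begin{definition}[{\bf Operators with interior estimates}]
The class $\GG_p(K)$ consists of all $G:\mathrm{Sym}(n)\to\R$ with $G(0)=0$ and $\PP^-(X-Y)\le G(X)-G(Y)\le\PP^+(X-Y)$ that have the following property. Every viscosity solution $h\in C(\overline B_1)$ of $G(D^2h)=0$ lies in $W^{2,p}(B_{1/2})$, and
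$$
\|D^2h\|_{L^p(B_{1/2})}\le K\|h\|_{L^\infty(B_1)} .
$$
\end{definition}

For every $p\le\infty$ and a suitable $K$, this class contains the convex and the concave operators \cite{CC}, the minimum of a convex and a concave operator \cite{CaC}, and all operators if $n=2$.

Our assumptions are the following. In them $L\ge1$ and $\mu_0,r_0\in(0,1]$.

\begin{enumerate}
\item[(A1)] ({\bf Structure}) $F$ is measurable in $x$ and, for some $\sigma\ge0$,
$$
\PP^-(X-Y)-\sigma(|\xi-\eta|+|s-t|)\le F(X,\xi,s,x)-F(Y,\eta,t,x)\le\PP^+(X-Y)+\sigma(|\xi-\eta|+|s-t|).
$$

\item[(A2)] ({\bf Data}) $f\in L^p(\Omega)$ and $\beta,\gamma,g\in W^{1-1/p,p}(\partial\Omega)$. We identify $\beta,\gamma,g$ with extensions in $W^{1,p}(\R^n)$. If $p\le n$, we also assume that $\beta$ and $\gamma$ are bounded, that $\beta$ is continuous, and that for every $\eps>0$
\begin{equation}\label{mult}
\|\phi D\beta\|_{L^p}\le\eps\|D\phi\|_{L^p}+C_\eps\|\phi\|_{L^p}\qquad\text{for all }\phi\in W^{1,p}(\R^n).
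\end{equation}

\item[(A3)] ({\bf Geometry}) Let $z\in\partial\Omega$. Then $|\beta(z)|\ge\mu_0$. In orthonormal coordinates with origin $z$ and $e_n=\beta(z)/|\beta(z)|$, the set $\Omega$ coincides in $B_{r_0}$ with $\{x_n>\psi(x')\}$ for an $L$-Lipschitz function $\psi$. Moreover, for $r\le r_0$,
\begin{equation}\tag{$\mathrm H_p$}\label{H}
\int_{\Omega_{r/2}(z)}\Big(\frac vd\Big)^p\le Hr^{n-p}
\end{equation}
whenever $v\in C(B_r(z))$ vanishes outside $\Omega$, $0\le v\le1$, and $\PP^+(D^2v)\ge0$ in $\Omega_r(z)$ in the viscosity sense.

\item[(A4)] ({\bf Interior estimates at infinity}) There is $0\le k\in L^p(\Omega)$ with the following property. For all $x_0\in\overline\Omega$ and $r\le r_0$ there are $G\in\GG_p(K)$ and a function $\omega\ge0$ such that
$$
|F(X,0,0,x)-G(X)|\le\omega(x)|X|+k(x)\ \text{ for all $X$ and a.e. }x\in\Omega_r(x_0),\qquad\int_{\Omega_r(x_0)}\omega\le\omega_0r^n .
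$$
\end{enumerate}

For $p>n$, the extra conditions in (A2) follow from Morrey's inequality. For $p\le n$, \eqref{mult} holds, for instance, if $\beta$ is Lipschitz, or if $p<n$ and $D\beta\in L^n$.

On a $C^1$ boundary, the first part of (A3) says that $\beta$ has a positive inward normal component. Inequality \eqref{H} holds in every $C^1$ domain, every convex domain, every Lipschitz domain with uniform exterior balls, and every domain with a small Lipschitz constant (Lemma \ref{flat}).

\begin{theorem}[{\bf Global $W^{2,p}$ estimates}]\label{T1}
Let $p_*<p<\infty$. There is $\omega_0=\omega_0(n,\lambda,\Lambda,p,K,L,H)>0$ such that, under {\rm(A1)--(A4)}, every $L^p$-viscosity solution $u$ of \eqref{E} belongs to $W^{2,p}(\Omega)$ and
\begin{equation}\label{main}
\|u\|_{W^{2,p}(\Omega)}\le C\big(\|u\|_{L^\infty(\Omega)}+\|f\|_{L^p(\Omega)}+\|k\|_{L^p(\Omega)}+\|g\|_{W^{1-1/p,p}(\partial\Omega)}\big).
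\end{equation}
The constant $C$ depends only on the same parameters and on $\sigma,\mu_0,r_0,\Omega,\beta,\gamma$.
\end{theorem}

\begin{remark}\label{rec}
The setting of \cite{BSFR} is included as follows. If $F(0,0,0,x)=0$ and $F_\tau\to F^\sharp$ uniformly for $|X|=1$ and $x\in\Omega$, then $|F(X,0,0,x)-F^\sharp(X,x)|\le\eps|X|+C_\eps$. So in (A4) one can take
$$
G=F^\sharp(\cdot,x_0),\qquad\omega(x)=\eps+\sup_{|X|=1}|F^\sharp(X,x)-F^\sharp(X,x_0)|,\qquad k=C_\eps .
$$
The estimate in \cite{BSFR} is stated without an additive constant. Section \ref{final} shows that one is needed.
\end{remark}

The hypothesis on the operator cannot be weakened.

\begin{theorem}[{\bf Characterization}]\label{T2}
Let $p_*<p<\infty$, and let $\Omega,\beta,\gamma$ satisfy {\rm(A2)--(A3)}. Let $F=F(X)$ satisfy {\rm(A1)} and $F(0)=0$, and suppose that $F^\sharp$ exists. The following are equivalent.
\begin{enumerate}
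\item[\rm(a)] $F^\sharp\in\GG_p(K)$ for some $K$.
\item[\rm(b)] There is $C$ such that, for all $f\in L^p(\Omega)$ and $g\in W^{1-1/p,p}(\partial\Omega)$, every $L^p$-viscosity solution of \eqref{E} belongs to $W^{2,p}(\Omega)$ and satisfies \eqref{main} with $k=1$.
\end{enumerate}
\end{theorem}

\subsection{Application to weighted estimates}

When the limiting operators have interior $C^{1,1}$ estimates, the same proof works with Muckenhoupt weights.

\begin{theorem}[{\bf Weighted estimates}]\label{T3}
Let $p_*<p<\bar p<\infty$ and $w\in A_{\bar p/p}$. Assume {\rm(A1)--(A3)}, with $\Omega$ convex or $C^1$ and with $\beta,\gamma$ Lipschitz. Assume {\rm(A4)} with $G\in\GG_\infty(K)$ and with $\omega_0$ small, now depending also on $\bar p$ and $w$. Then every $L^p$-viscosity solution of \eqref{E} satisfies
$$
\|D^2u\|_{L^{\bar p}_w(\Omega)}\le C\big(\|u\|_{L^\infty(\Omega)}+\|f\|_{L^{\bar p}_w(\Omega)}+\|k\|_{L^{\bar p}_w(\Omega)}+\|Dg\|_{L^{\bar p}_w(\R^n)}\big),
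$$
with $C$ independent of $u,f,k,g$.
\end{theorem}

\subsection{Earlier Hessian estimates: state of the art}

Caffarelli \cite{Caf} derived interior $W^{2,p}$ estimates, $p>n$, from $C^{1,1}$ estimates for the frozen equation. Escauriaza \cite{Esc} reached $p>p_0$, and Winter \cite{Win} treated the Dirichlet problem. Li and Zhang \cite{LZ1} replaced the interior $C^{1,1}$ hypothesis by a $W^{2,p_1}$ hypothesis with $p_1>p$. Hypotheses imposed only on large matrices appear in Krylov \cite{Kry}, on whose condition (A4) is modelled, and in Pimentel and Teixeira \cite{PT}. Weighted estimates of this kind for the Dirichlet problem, with an additive constant, are in \cite{DHL}.

For Neumann and oblique conditions, the H\"older and Schauder theory of viscosity solutions is due to Milakis and Silvestre \cite{MS} and to Li and Zhang \cite{LZ2}. Byun and Han \cite{BH} proved $W^{2,p}$ estimates for convex $F$ with $\gamma=g=0$. The theorem of \cite{BSFR} was later extended to weighted Lorentz and Orlicz spaces \cite{BR,Bes1}, and operators with $\Lambda/\lambda$ close to $1$ were treated in \cite{Bes2}. These extensions keep $C^{2,\alpha}$ boundaries and $C^{1,\alpha}$ boundary data.

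The closest result for rough data is that of Dong and Li \cite{DL}. They prove a priori $W^{2,p}$ estimates with $g\in W^{1-1/p,p}$ in domains with a small Lipschitz constant. They treat linear equations for $1<p<\infty$ and Bellman equations for $p>n$. Theorem \ref{T1} also covers nonconvex equations, nonlinear equations with $p\le n$, and convex domains with any Lipschitz constant. It does not presuppose $u\in W^{2,p}$.

Our proof follows Caffarelli's perturbation scheme and never flattens the boundary. It uses the classical fact that the oblique derivative of a solution of the frozen problem solves a Dirichlet problem (see \cite{Saf,MS,LZ2}). Integration along $\beta$ appears in \cite{Saf,DL}, combined in \cite{DL} with Hardy's inequality. Imposing a reverse H\"older-type condition such as \eqref{H} and improving it by Gehring's lemma is in the spirit of Shen \cite{Shen}.

There are two main new steps. In Proposition \ref{profile} we slide each Whitney ball along $\beta$ to a height $M$ times larger. This gains a factor $1/M$ and transfers an interior estimate to the boundary with no loss of exponent. In Proposition \ref{corr} we construct $W^{2,p}$ barriers for unbounded boundary data and $p$ below $n$. Maximum estimates with $p<n$ for linear oblique problems were obtained by Lieberman \cite{Lie}.

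Section \ref{prel} contains these two steps and the approximation lemma. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S1}, \ref{S2} and \ref{S3}. Section \ref{final} discusses sharpness and what remains open.

\section{Preliminaries and auxiliary results}\label{prel}

\begin{definition}[{\bf $L^p$-viscosity solutions}]\label{visc}
A function $u\in C(\overline\Omega)$ is an \emph{$L^p$-viscosity subsolution} of \eqref{E} if the following holds. Let $B$ be an open ball, $\varphi\in W^{2,p}(B)$ and $\eps>0$, and suppose that
$$
F(D^2\varphi,D\varphi,u,x)\le f-\eps\ \text{ a.e. in }\Omega\cap B,\qquad\beta\cdot D\varphi+\gamma u\le g-\eps\ \text{ a.e. on }\partial\Omega\cap B .
$$
Then $u-\varphi$ has no local maximum, relative to $\overline\Omega$, in $\overline\Omega\cap B$. \emph{Supersolutions} are defined with $\ge f+\eps$, $\ge g+\eps$ and local minima. A \emph{solution} is both.
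\end{definition}

In the interior this is the definition of \cite{CCKS}. At the boundary it asks less than the pointwise condition used in \cite{BSFR}, and it is meaningful when $D\varphi$ and $g$ are only traces.

Let $\MM$ be the Hardy--Littlewood maximal operator and $\MM_qw=(\MM|w|^q)^{1/q}$. We use the following known facts.

\begin{enumerate}
\item[(F1)] Let $p_0<q\le p$, let $B$ be a ball of radius at most $1$, and let $\mu\in L^p(B)$. There is a compactly supported $Z\in W^{2,p}(\R^n)$ with $\PP^-(D^2Z)-\lambda|DZ|=\mu$ a.e. in $B$ and $\|Z\|_{W^{2,q}}\le C\|\mu\|_{L^q}$. If $\mu$ is bounded, then $Z\in C^1$. (Solve the Dirichlet problem in a ball of radius $2$ and cut off; see \cite{Esc} and \cite[Lemma 3.1, Corollary 3.10]{CCKS}.)

\item[(F2)] For $p>p_0$ and at interior points, strong sub- and supersolutions are $L^p$-viscosity sub- and supersolutions. So are ordinary viscosity sub- and supersolutions of equations with continuous ingredients \cite[Section 2]{CCKS}.

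\item[(F3)] Solutions of $G(D^2h)=0$ have interior $C^{1,\alpha}$ estimates. The difference $w$ of a subsolution and a supersolution satisfies $\PP^+(D^2w)\ge0$. The weak Harnack inequality and the local maximum principle hold for Pucci operators with a bounded gradient term \cite{CC,Tru}.

\item[(F4)] Suppose that $w_j\to0$ uniformly and $\PP^+(D^2w_j)+\lambda|Dw_j|\ge0$ in $4B$. Consider the points $x\in B$ at which $w_j$ is not touched from above in $2B$ by any function $\ell+\frac14|\cdot-x|^2$ with $\ell$ affine. The measure of this set tends to $0$. This follows from the $W^{2,\eps}$ estimate \cite[Lemma 7.8]{CC} for $W_j=\exp(w_j/\|w_j\|_\infty)$, which satisfies $\PP^+(D^2W_j)\ge-\lambda$, and from the concavity of the logarithm.

\item[(F5)] If $w\in W^{2,q}_{\rm loc}(\R^n)$ and $q>n/2$, the Sobolev--Poincar\'e inequality gives, for a.e. $x$ and all $y$,
$$
|w(y)-w(x)-Dw(x)\cdot(y-x)|\le C|y-x|^2\MM_q(D^2w)(x).
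$$
\end{enumerate}

The class $\GG_p(K)$ is invariant under rotations and under $G\mapsto t^{-1}G(t\,\cdot)$ for $t\ne0$. It is compact under locally uniform convergence. Indeed, if $G_j\to G$ and $G(D^2h)=0$, the solutions of $G_j(D^2h_j)=0$ with $h_j=h$ on $\partial B_1$ converge uniformly to $h$, by equicontinuity, stability and uniqueness \cite{CC}.

The next lemma gives a geometric criterion for \eqref{H}. One-sided flatness conditions of this type were used in \cite{JLW}.

\begin{lemma}[{\bf Domains flat from outside}]\label{flat}
There is $\eps_1=\eps_1(n,\lambda,\Lambda,p)>0$ with the following property. Let $\Omega$ satisfy the graph condition in {\rm(A3)}. Suppose that for all $z\in\partial\Omega$ and $r\le r_0$ there is a unit vector $\nu$ with $\Omega_r(z)\subset\{(x-z)\cdot\nu>-\eps_1r\}$. Then \eqref{H} holds with $H=H(n,\lambda,\Lambda,p,L)$.
\end{lemma}

\begin{proof}
Let $v$ be as in \eqref{H}, scaled so that $z=0$ and $r=1$. It is a subsolution in all of $B_1$, and it vanishes on $B_{1/8}(y)$, where $y=-(\frac18+\eps_1)\nu$. Compare $v$ with $C(8^m-|x-y|^{-m})\sup v$, $m$ large, in $B_{1/2}(y)\setminus B_{1/8}(y)$. This gives $\sup_{B_{\eps_1}}v\le C\eps_1\sup_{B_1}v$. Let $a=1-\frac1{2p}$ and choose $\eps_1$ with $C\eps_1\le\eps_1^a$. Iterating at the nearest boundary point gives $v\le Cd^a$ in $\Omega_{1/2}$. Thus $(v/d)^p\le Cd^{-1/2}$, whose integral is bounded.
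\end{proof}

From now on $p>p_*$. Fix $\kappa\ne1$ and $q$ with
\begin{equation}\label{kq}
\max\{0,n-p\}<\kappa<\frac{(n-1)\lambda}{2\Lambda},\qquad p_0<q<p,\qquad q+\frac{\kappa q}{p}>n .
\end{equation}
A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,p,K,L,H$. In the rest of this section $c$ and $C$ are universal, and
$$
U=\{x_n>\psi(x')\},\qquad\Gamma=\partial U,\qquad U_r(x)=U\cap B_r(x),\qquad U_r=U_r(0),
$$
where $\psi$ is $L$-Lipschitz and $\psi(0)=0$. Note that $\overline U-z\subset\mathcal C:=\{x_n\ge-L|x'|\}$ for every $z\in\Gamma$.

\subsection{A boundary corrector}

For a small universal $\delta_1\le\min\{\lambda,(2+2L)^{-1}\}$, fixed in the next lemma, put
$$
\LL\varphi=\PP^-(D^2\varphi)-\delta_1|D\varphi|,\qquad\NN\varphi=\partial_n\varphi-\delta_1|D\varphi| .
$$
Both operators are positively homogeneous and superadditive.

\begin{lemma}[{\bf Point barrier}]\label{point}
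For $z\in\Gamma$ and $\theta,r\in(0,1]$ there is $\Psi\in C^2_c(B_{6r}(z))$ with $\|\Psi\|_{C^2}\le C_\theta/r$ such that
$$
\LL\Psi\ge0\ \text{ in }U,\qquad\NN\Psi\ge\mathbf 1_{B_{\theta r}(z)}-C\theta^\kappa\mathbf 1_{B_{6r}(z)}\ \text{ on }\Gamma .
$$
Here $C$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
By the scaling $\Psi\mapsto r\Psi((\cdot-z)/r)$ we may take $z=0$ and $r=1$. Let
$$
y=x+\theta e_n,\qquad P=|y|+y_n,\qquad V=\frac{\theta^\kappa P^{1-\kappa}}{1-\kappa}.
$$
On $\mathcal C$ we have $|y|\ge c(|x|+\theta)$ and $P\ge c|y|$. Also $\partial_nP=P/|y|$ and $|DP|^2=2P/|y|\le4$. Since $DV=(\theta/P)^\kappa DP$ and $D^2V=(\theta/P)^\kappa(D^2|y|-\kappa P^{-1}DP\otimes DP)$, we get on $\mathcal C$
$$
\LL V\ge\Big(\frac\theta P\Big)^\kappa\Big(\frac{(n-1)\lambda-2\kappa\Lambda}{|y|}-2\delta_1\Big),\qquad\NN V\ge\Big(\frac\theta P\Big)^\kappa(c-2\delta_1).
$$
By \eqref{kq}, for small $\delta_1$ both are nonnegative on $\mathcal C\cap B_2$, and $\NN V\ge c$ on $\mathcal C\cap B_\theta$. Take $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. On $\mathcal C\setminus B_1$ the derivatives of $\zeta V$ up to order two are at most $C\theta^\kappa$.

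Next let $\chi=S^m$, where $S=(16-\rho^2)^+$ and $\rho=|x+e_n|$. Then
$$
\LL\chi\ge mS^{m-2}\big(4(m-1)\lambda\rho^2-2n\Lambda S-2\lambda S\rho\big).
$$
Since $\rho\ge c$ on $\mathcal C$, a large universal $m$ gives $\LL\chi\ge\mathbf 1_{B_2}$ on $\mathcal C$. Hence $\Psi=C'(\zeta V+C''\theta^\kappa\chi)$ satisfies both inequalities, for suitable universal $C',C''$. To make $\Psi$ of class $C^2$ off $\mathcal C$ too, multiply $V$ by a smooth function of $P/\theta$ that vanishes near $0$ and equals $1$ for $x\in\mathcal C$.
\end{proof}

We identify functions and sets on $\Gamma$ with their projections to $\R^{n-1}$.

\begin{proposition}[{\bf Corrector}]\label{corr}
Let $0\le\mu\in L^p(U_1)$, and let $0\le\sg\in W^{1-1/p,p}(\Gamma)$ have compact support. There is $Z\in W^{2,p}(B_1)$ such that
$$
\LL Z\ge\mu\ \text{ a.e. in }U_1,\qquad\NN Z\ge\sg\ \text{ a.e. on }\Gamma\cap B_1,\qquad\|Z\|_{L^\infty(B_1)}\le C\big(\|\mu\|_{L^q}+\|\sg\|_{W^{1-1/q,q}}\big).
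$$
If $\mu$ is bounded, $\sg$ is continuous and $\eps>0$, one can also have $Z\in C^1$, with $\NN Z\ge\sg-\eps$ in place of $\NN Z\ge\sg$.
\end{proposition}

\begin{proof}
Let $Z_0$ be given by (F1) for $\mu\mathbf 1_{U_1}$. It suffices to add to $Z_0$ a corrector for the data $0$ and $\sg+2|DZ_0|$. So assume $\mu=0$. Below, $l$ stands for either $q$ or $p$.

\emph{Step 1: decomposition.} Let $\theta$ be the reciprocal of a large integer. For $j\ge0$ let $\QQ_j$ be the standard grid of half-open cubes in $\R^{n-1}$ of side $\theta^j/(n+nL)$. Seen on $\Gamma$, these cubes have diameter less than $\theta^j$. Let $z_Q\in\Gamma$ be the centre of $Q$ and $Q^*$ its parent. For a family $\mathbf a=(a_Q)$ of nonnegative numbers put
$$
S[\mathbf a]=\sum_Qa_Q\mathbf 1_Q,\qquad\|\mathbf a\|_l^l=\sum_{j\ge0}\theta^{j(n-l)}\sum_{Q\in\QQ_j}a_Q^l .
$$
Then $\|S[\mathbf a]\|_{L^p(\Gamma)}\le C\sum_j\theta^{j(1-1/p)}\|\mathbf a\|_p\le C\|\mathbf a\|_p$.

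Let $\sg_Q$ be the mean of $\sg$ on $Q$. Set $a^0_Q=\sg_Q$ for $Q\in\QQ_0$, and $a^0_Q=|\sg_Q-\sg_{Q^*}|$ otherwise. By Lebesgue's theorem, $\sg\le S[\mathbf a^0]$ a.e. For $Q\in\QQ_j$ with $j\ge1$,
$$
(a^0_Q)^l\le C_\theta\,\theta^{-2j(n-1)}\int_Q\int_{Q^*}|\sg(x')-\sg(y')|^l\,dy'dx' .
$$
The sum of $\theta^{-j(n-2+l)}$ over those $j$ with $\theta^{j-1}\ge|x'-y'|$ is at most $C_\theta|x'-y'|^{-(n-2+l)}$. This is the Gagliardo kernel, so
\begin{equation}\label{a0}
\|\mathbf a^0\|_l\le C_\theta\|\sg\|_{W^{1-1/l,l}} .
\end{equation}

\emph{Step 2: an approximate corrector.} Let $\mathbf a$ have both norms finite. For each cube $R$ put $\tau_R=\theta^{\kappa/p}(\sum_{Q^*=R}a_Q^p)^{1/p}$, and call a child $Q$ of $R$ \emph{heavy} if $a_Q>\tau_R$. Then
\begin{equation}\label{heavy}
\sum_{Q^*=R,\ Q\text{ heavy}}a_Q\le\tau_R^{1-p}\sum_{Q^*=R}a_Q^p=\theta^{-\kappa}\tau_R .
\end{equation}
(If $\tau_R=0$ there is no heavy child.) For $Q\in\QQ_j$, $j\ge1$, let $\Psi_Q$ be the barrier of Lemma \ref{point} with $z=z_Q$ and $r=\theta^{j-1}$. Define
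$$
Y[\mathbf a]=6\Big(\sup_{Q\in\QQ_0}a_Q\Big)e^{x_n}+\sum_{Q\text{ heavy}}a_Q\Psi_Q .
$$

The derivatives of $a_Q\Psi_Q$ up to order two are at most $C_\theta b_Q\mathbf 1_{B^Q}$, where $b_Q=\theta^{-j}a_Q$ and $B^Q=B_{6\theta^{j-1}}(z_Q)$. The sets $W_Q=\{x+te_n:x\in Q,\ \theta^{j+1}<t<\theta^j\}\subset B^Q$ are pairwise disjoint, and $|B^Q|\le C_\theta|W_Q|$. So for $0\le\phi\in L^{l'}$,
$$
\int\phi\sum b_Q\mathbf 1_{B^Q}\le C_\theta\int\MM\phi\sum b_Q\mathbf 1_{W_Q}\le C_\theta\|\phi\|_{L^{l'}}\|\mathbf a\|_l .
$$
Hence the series converges in $W^{2,l}$, and
\begin{equation}\label{Y}
\|Y[\mathbf a]\|_{W^{2,l}(B_1)}\le C_\theta\|\mathbf a\|_l .
\end{equation}

By superadditivity, $\LL Y[\mathbf a]\ge0$ in $U_1$. In $B_1$ we have $6\NN e^{x_n}\ge1$. The children of $R$ that are not heavy contribute at most $\tau_R\mathbf 1_R$ to $S[\mathbf a]$. So Lemma \ref{point} and \eqref{heavy} give, a.e. on $\Gamma\cap B_1$,
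\begin{equation}\label{NY}
\NN Y[\mathbf a]\ge S[\mathbf a]-C_1\sum_{j\ge0}\sum_{R\in\QQ_j}\tau_R\mathbf 1_{B_{7\theta^j}(z_R)}\ge S[\mathbf a]-S[T\mathbf a].
\end{equation}
Here, for $R'\in\QQ_j$, we define $(T\mathbf a)_{R'}$ as the sum of $C_1\tau_R$ over all $R\in\QQ_j$ such that $B_{7\theta^j}(z_R)$ meets $R'$.

\emph{Step 3: iteration.} The constant $C_1$ and the number of such neighbours are bounded independently of $\theta$. Since $l\le p$, we have $\tau_R^l\le\theta^{\kappa l/p}\sum_{Q^*=R}a_Q^l$. Therefore
$$
\|T\mathbf a\|_l^l\le C\theta^{\kappa l/p+l-n}\|\mathbf a\|_l^l .
$$
By \eqref{kq} the exponent is positive for both values of $l$. Fix $\theta$ so that $\|T\mathbf a\|_l\le\frac12\|\mathbf a\|_l$, and let $Z=\sum_{i\ge0}Y[T^i\mathbf a^0]$. By \eqref{a0} and \eqref{Y}, this series converges in $W^{2,p}(B_1)$, and
$$
\|Z\|_{L^\infty(B_1)}\le C\|Z\|_{W^{2,q}(B_1)}\le C\|\sg\|_{W^{1-1/q,q}} .
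$$
The inequalities \eqref{NY} telescope, and $S[T^i\mathbf a^0]\to0$ in $L^p(\Gamma)$. Thus $\NN Z\ge S[\mathbf a^0]\ge\sg$.

Finally, suppose that $\mu$ is bounded and $\sg$ is continuous. Then $Z_0\in C^1$, so the reduced datum is continuous too. Its means over $\QQ_J$ converge uniformly as $J\to\infty$. So we may discard all $a^0_Q$ beyond some generation $J$ at the cost of $\eps$. Since $T$ lowers the generation, all the sums are then finite, and $Z\in C^1$.
\end{proof}

As a first use of the corrector, we check that Definition \ref{visc} is consistent also for $p\le n$.

\begin{lemma}\label{strong}
Assume {\rm(A1)--(A3)}. If, near a point of $\overline\Omega$, the function $u$ is of class $W^{2,p}$ and satisfies \eqref{E} a.e., then it is an $L^p$-viscosity solution near that point.
\end{lemma}

\begin{proof}
By (F2) and symmetry, it suffices to exclude a boundary maximum of $w=u-\varphi$ when $\PP^+(D^2w)+\sigma|Dw|\ge\eps$ and $\beta\cdot Dw\ge\eps$ a.e. nearby. Subtract a small quadratic, rescale, normalize $\beta$ and rename $\eps$. We may then assume that the maximum is strict and located at $0\in\Gamma$, that the inequalities hold in $U_1$ and on $\Gamma\cap B_1$, and that $\sigma\le\delta_1$ and $|\beta-e_n|\le\delta_1$.

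Take smooth $w_j\to w$ in $W^{2,p}$ and $0\le\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. The bounded functions $(\eps-\PP^+(D^2w_j)-\sigma|Dw_j|)^+$ tend to $0$ in $L^p(U_1)$. By \eqref{mult}, the continuous functions $\zeta(\eps-\beta\cdot Dw_j)^+$ tend to $0$ in $W^{1-1/p,p}(\Gamma)$. Proposition \ref{corr} gives $Z_j\in C^1\cap W^{2,p}$, tending uniformly to $0$, such that $v_j=w_j+Z_j$ satisfies
$$
\PP^+(D^2v_j)+\sigma|Dv_j|\ge\eps\ \text{ a.e. in }U_1,\qquad\beta\cdot Dv_j\ge\eps/2\ \text{ everywhere on }\Gamma\cap B_{1/2}.
$$
For large $j$, $v_j$ has a local maximum near $0$. It is not in $U$, by (F2). It is not on $\Gamma$, because $\beta$ points into $U$.
\end{proof}

\subsection{Boundary regularity of the limiting profiles}

In the rest of this section, $U$ satisfies \eqref{H} for all balls $B_r(z)\subset B_1$ with $z\in\Gamma$. A \emph{profile in $B_r$} is a function $h\in C(\overline U\cap\overline B_r)$ that solves $G(D^2h)=0$ in $U_r$ for some $G\in\GG_p(K)$ and satisfies $\partial_nh=0$ on $\Gamma$ in the following sense:
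\begin{equation}\label{bc}
\text{if $\varphi\in C^1$ and $h-\varphi$ or $-h-\varphi$ has a local minimum at $z\in\Gamma\cap B_r$, then $\partial_n\varphi(z)\le0$.}
\end{equation}
Profiles are preserved by dilations, by multiplication by constants, and by adding affine functions of $x'$.

We shall use the function $\Upsilon(x)=1+c_0(3^{-m}-|x+e_n|^{-m})$. For $m$ large and then $c_0$ small,
\begin{equation}\label{Ups}
\PP^+(D^2\Upsilon)<0\ \text{ and }\ \Upsilon>0\ \text{ on }\mathcal C,\qquad\vartheta:=\sup_{\mathcal C\cap B_1}\Upsilon<1<\inf_{\mathcal C\setminus B_5}\Upsilon .
\end{equation}

\begin{lemma}[{\bf The oblique derivative}]\label{dn}
Let $h$ be a profile in $B_1$ with $|h|\le1$. Then, for a universal $a>0$,
$$
|\partial_nh|\le Cd^a\ \text{ in }U_{1/8},\qquad\int_{U_{1/16}}\Big|\frac{\partial_nh}{d}\Big|^p\le C .
$$
\end{lemma}

\begin{proof}
Fix $\eps>0$. For a ball $B\subset B_1$, let $M_\eps(B)$ be the least $M\ge0$ such that
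$$
h(x+te_n)-h(x)\le\eps+Mt\quad\text{for all segments }[x,x+te_n]\subset\overline U\cap\overline B,\ t\ge0 .
$$
It is finite by uniform continuity. By \eqref{Ups}, there is a universal $A$ such that $\Upsilon$ has mean at least $1$ on every segment in $\mathcal C$ with an endpoint on $\partial B_A$. We claim that
\begin{equation}\label{decay}
M_\eps(B_r(z))\le\vartheta M_\eps(B_{Ar}(z))\qquad\text{if }z\in\Gamma\text{ and }B_{Ar}(z)\subset B_1 .
\end{equation}

Let $M>M_\eps(B_{Ar}(z))$ and $\Phi=M\Upsilon((\cdot-z)/r)$. It suffices to show that
$$
J(x,t)=h(x+te_n)-h(x)-\int_0^t\Phi(x+se_n)\,ds\le\eps
$$
for all segments in $\overline U\cap\overline B_{Ar}(z)$. Suppose instead that $J$ has a maximum greater than $\eps$, at $(\bar x,\bar t)$. Then $\bar t>0$, and by the choice of $A$ both endpoints lie in the open ball.

If $\bar x\in U$, then $h(\cdot+\bar te_n)-h$ is touched from above at $\bar x$ by $\int_0^{\bar t}\Phi(\cdot+se_n)\,ds$ plus a constant. By the convexity of $\PP^+$, the Hessian of this test function has $\PP^+<0$. This contradicts (F3).

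If $\bar x\in\Gamma$, keep the height $b=\bar x_n+\bar t$ of the upper endpoint fixed. The function
$$
\varphi(x)=h(x',b)-\int_{x_n}^b\Phi(x',s)\,ds
$$
is $C^1$ near $\bar x$, since $(\bar x',b)\in U$. Moreover $h(x)-\varphi(x)=-J(x,b-x_n)$ has a local minimum at $\bar x$. But $\partial_n\varphi(\bar x)=\Phi(\bar x)>0$, contradicting \eqref{bc}. This proves \eqref{decay}.

Now let $\frac12\le s<s'\le\frac34$ and $r=(s'-s)/(A+1)$, and consider a vertical segment of length $t$ in $\overline U\cap\overline B_s$. If $t\ge r/2$, the increment of $h$ is at most $4t/r$. If the segment has distance at least $r/2$ from $\Gamma$, the increment is at most $Ct/r$, by the interior gradient estimate. Otherwise the segment lies in some $B_r(z)$ with $z\in\Gamma$ and $B_{Ar}(z)\subset B_{s'}$. Hence
$$
M_\eps(B_s)\le\vartheta M_\eps(B_{s'})+\frac{C}{s'-s}.
$$
The iteration lemma \cite[Lemma 6.1]{Giu} gives $M_\eps(B_{1/2})\le C$, uniformly in $\eps$. By \eqref{decay}, $M_\eps(B_r(z))\le Cr^a$ for $z\in\Gamma\cap B_{1/4}$ and $r\le\frac14$. Letting $\eps\to0$, and arguing likewise for $-h$, we obtain the first assertion.

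By (F3) and stability, the functions $\pm\partial_nh$ are subsolutions for $\PP^+$, since they are locally uniform limits of difference quotients. Hence so is $|\partial_nh|$. Its extension by zero is continuous in $B_{1/8}$, and \eqref{H} gives the second assertion.
\end{proof}

In what follows we also allow $U=\R^n$ and $\Gamma=\emptyset$, with all boundary conditions void.

\begin{proposition}[{\bf From the interior to the boundary}]\label{profile}
There are universal $s>p$ and $\rho_1\in(0,1)$ such that every profile $h$ in $B_1$ with $|h|\le1$ coincides in $U_{\rho_1}$ with a function $\tilde h$ satisfying $\|\tilde h\|_{W^{2,s}(\R^n)}\le C$.
\end{proposition}

\begin{proof}
If $3B\subset U_1$ and $B$ has radius $r$, the definition of $\GG_p(K)$ and the local maximum principle give
\begin{equation}\label{int}
\int_B|D^2h|^p\le Cr^{n-2p}\inf_{\ell}\|h-\ell\|^p_{L^\infty(2B)}\le Cr^{-2p}\inf_{\ell}\int_{3B}|h-\ell|^p .
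\end{equation}
Here and below, $\ell$ runs over the affine functions.

\emph{Step 1: the exponent $p$.} Suppose $\Gamma\ne\emptyset$. Put $v=\partial_nh$ and $\varrho(x)=x_n-\psi(x')$, so that $d\le\varrho\le(1+L)d$. Fix $b=b(L)$ with $\{|x'|<3b,\ 0<\varrho<b\}\subset U_{1/16}$. For $\eps>0$, and for $M\ge2$ to be chosen, let
$$
V=\{|x'|<b+\varrho(x),\ \eps<\varrho(x)<b\},\qquad V'=V\cap\{\varrho<b/(4M)\}.
$$
By \eqref{int}, $\int_V|D^2h|^p<\infty$ and $\int_{V\setminus V'}|D^2h|^p\le C_M$.

Cover $V'$ by balls $B^i=B_{r_i}(x_i)$ such that the balls $\frac15B^i$ are disjoint, where
$$
x_i\in V',\qquad\varrho_i=\varrho(x_i),\qquad r_i=\frac{\varrho_i}{12(1+L)} .
$$
On $3B^i$ we have $|\varrho-\varrho_i|\le\varrho_i/4$. Consider the tubes
$$
T_i=3B^i+[0,2M\varrho_i]e_n,\qquad T_i'=3B^i+[M\varrho_i,2M\varrho_i]e_n .
$$
If $y\in T_i'$, then $M\varrho_i\le\varrho(y)\le3M\varrho_i$ and $|y'|<b+2\varrho_i\le b+\varrho(y)$. Hence $T_i'\subset V$. Moreover $r_i$ is comparable to $\varrho(y)/M$, and $x_i$ lies within $2\varrho(y)/M$ of $(y',\psi(y'))$. By disjointness, the overlap of the $T_i'$ is therefore bounded \emph{independently of $M$}. In the same way, the $T_i$ lie in $U_{1/16}$ and have overlap at most $C_M$.

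For $t\in[M\varrho_i,2M\varrho_i]$ and $x\in3B^i$, write
$$
h(x)=h(x+te_n)-\int_0^tv(x+t'e_n)\,dt' .
$$
Insert this in \eqref{int}. Apply Poincar\'e's inequality on $3B^i+te_n$ to the first term and H\"older's inequality to the second. Since $d\le3M\varrho_i$ on $T_i$, we obtain
$$
\int_{B^i}|D^2h|^p\le C\int_{3B^i+te_n}|D^2h|^p+C_M\int_{T_i}\Big|\frac vd\Big|^p .
$$
A given point lies in $3B^i+te_n$ only for $t$ in an interval of length at most $6r_i$. Averaging over $t$ therefore gives
$$
\int_{B^i}|D^2h|^p\le\frac CM\int_{T_i'}|D^2h|^p+C_M\int_{T_i}\Big|\frac vd\Big|^p .
$$
Summing over $i$ and using Lemma \ref{dn}, we get
$$
\int_V|D^2h|^p\le\frac CM\int_V|D^2h|^p+C_M .
$$
Choose $M\ge2C$ and let $\eps\to0$. This proves $\|D^2h\|_{L^p(U_\rho)}\le C$ with $\rho=b/(1+L)$. If $\Gamma=\emptyset$, the same bound is contained in \eqref{int}.

\emph{Step 2: a larger exponent.} Let $\mathsf h=|D^2h|\mathbf 1_U$. Take $z\in\Gamma$ and $r>0$ such that the Lipschitz cylinder
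$$
\Sigma=\{|x'-z'|<r,\ 0<\varrho<(1+L)r\}\supset U_r(z)
$$
lies in $U_\rho$. Since $\partial_nh$ vanishes on $\Gamma$, we have $\|\partial_nh\|_{L^q(\Sigma)}\le Cr\|D^2h\|_{L^q(\Sigma)}$. So the Sobolev--Poincar\'e inequality gives an affine $\ell$, independent of $x_n$, with
$$
\|h-\ell\|_{L^\infty(\Sigma)}\le Cr^2\Big(\fint_\Sigma\mathsf h^q\Big)^{1/q}.
$$
Step 1, rescaled and applied to $h-\ell$, yields $(\fint_{B_{\rho r}(z)}\mathsf h^p)^{1/p}\le C(\fint_\Sigma\mathsf h^q)^{1/q}$.

For balls with $3B\subset U$, the analogous bound follows from the first inequality in \eqref{int}. Thus, for a universal $A$,
$$
\Big(\fint_B\mathsf h^p\Big)^{1/p}\le C\Big(\fint_{AB}\mathsf h^q\Big)^{1/q}\qquad\text{whenever }AB\subset B_\rho .
$$
Gehring's lemma \cite[Theorem 6.6]{Giu} gives $\|\mathsf h\|_{L^s(B_{\rho/2})}\le C$ for a universal $s>p$. Let $\tilde h$ be a Sobolev extension of $h$ from a cylinder $\Sigma\subset U_{\rho/2}$ of universal size based at $0$.
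\end{proof}

\subsection{The approximation device}

\begin{definition}\label{norm}
We call $u$ a \emph{$\delta$-solution} if $|u|\le1$ and $u$ is an $L^p$-viscosity solution of
$$
\FF(D^2u,Du,x)=0\ \text{ in }U_1,\qquad\beta\cdot Du=g\ \text{ on }\Gamma\cap B_1,
$$
where the ingredients satisfy the following conditions.
\begin{enumerate}
\item[(i)] $\FF$ satisfies (A1) with $\sigma=\delta$, and $|\FF(X,0,x)-G(X)|\le\omega(x)|X|+\mu(x)$ for some $G\in\GG_p(K)$.
\item[(ii)] $0\le\omega\le2n\Lambda$ and $\|\omega\|_{L^1(U_1)}\le\delta$. Also $0\le\mu\in L^p(U_1)$ and $\|\mu\|_{L^q(U_1)}\le\delta$.
\item[(iii)] On $\Gamma\cap B_1$ we have $|\beta-e_n|\le\delta$ and $|g-b|\le\sg$. Here $b\in\R$, $0\le\sg\in W^{1,p}(B_1)$ and $\|\sg\|_{W^{1,q}(B_1)}\le\delta$. If $\Gamma=\emptyset$ we set $b=0$.
\end{enumerate}
\end{definition}

No bound on $b$ is assumed. The bound $\omega\le2n\Lambda$ can always be arranged, since $|\FF(0,0,x)|\le\mu$ and both operators are $n\Lambda$-Lipschitz in $X$.

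We record a consequence of Definition \ref{visc}. Let $\delta\le\lambda$, let $B\subset U_1$ be a ball, and let $\varphi,Z\in W^{2,p}(B)$. Testing $u$ with $\varphi-Z$ plus a $C^2$ function shows that, in $B$,
\begin{equation}\label{sub}
\PP^-(D^2Z)-\lambda|DZ|\ge\FF(D^2\varphi,D\varphi,x)\quad\Longrightarrow\quad\PP^+(D^2w)+\lambda|Dw|\ge0\ \text{ for }w=u-\varphi+Z .
\end{equation}
The conclusion is in the viscosity sense. With $-\FF$ in place of $\FF$, the same holds for $w=\varphi-u+Z$.

\begin{lemma}[{\bf Compactness}]\label{comp}
Let $u_j$ be $\delta_j$-solutions in domains $U^j$, with $\delta_j\to0$. Along a subsequence, $U^j\to U$, $G_j\to G$, $b_j\to b$ and $\|u_j-h\|_{L^\infty(U^j_{1/4})}\to0$ for some $h\in C(\R^n)$. Moreover $U$ satisfies \eqref{H} in $B_1$, $G(D^2h)=0$ in $U_{1/4}$, $|b|\le C$, and $h-bx_n$ is a profile in $B_{1/4}$.
\end{lemma}

\begin{proof}
We may assume that $G_j\to G\in\GG_p(K)$, and that either $U^j=\R^n$ for all $j$ or $\psi_j\to\psi$ locally uniformly. Let $v$ be admissible in \eqref{H} for $U$ and $B_r(z)$. Take $r'<r$, $\eps>0$ and points $z_j\in\Gamma^j$ tending to $z$. For large $j$, the function $(v-\eps)^+$ is admissible for $U^j$ and $B_{r'}(z_j)$. So Fatou's lemma gives \eqref{H} for $U$.

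In Steps 1--3 we assume that $b_j=0$ and that $j$ is large.

\emph{Step 1: equicontinuity.} Take $0\le\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Let $Z_j$ be the corrector for $\mu_j$ and $\zeta\sg_j$; if there is no boundary, use (F1). Then $\|Z_j\|_\infty\to0$. Let $\varphi\in C^2$ and $x\in\overline{U^j}\cap B_{1/2}$. Testing $u_j$ with $\pm(\varphi+Z_j)$ shows the following:
\begin{equation}\label{star}
\begin{gathered}
\text{if }\PP^-(D^2\varphi)>\delta_j|D\varphi|\text{ at }x,\text{ and also }\partial_n\varphi>\delta_j|D\varphi|\text{ at $x$ in case }x\in\Gamma^j,\\
\text{then neither of the functions }\pm u_j-Z_j-\varphi\text{ has a local minimum at }x.
\end{gathered}
\end{equation}

Let $A=2L+6$, $z\in\Gamma^j$ and $B_{Ar}(z)\subset B_{1/2}$. We claim that
\begin{equation}\label{osc}
\osc_{U^j_{r/A}(z)}u_j\le(1-c)\osc_{U^j_{Ar}(z)}u_j+2\|Z_j\|_\infty .
\end{equation}
Dilate so that $z=0$ and $r=1$; this preserves \eqref{star}. Let $O$ be the oscillation on the right, and assume $O>0$. With extrema taken over $U^j_A$, put
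$$
w^+=u_j-\inf u_j-Z_j+\|Z_j\|_\infty,\qquad w^-=\sup u_j-u_j-Z_j+\|Z_j\|_\infty .
$$
These functions are nonnegative and their sum is at least $O$. By \eqref{star}, they satisfy $\PP^-(D^2w)\le\lambda|Dw|$ in $U^j_A$. Apply the weak Harnack inequality in $\{x_n>L|x'|\}\cap B_A\subset U^j$. It shows that one of them, say $w$, is at least $cO$ on the disc $\{|x'|\le1,\ x_n=2L+2\}$.

Let $\eta=x_n+1-(2L+3)|x'|^2$ and $\mathcal K=\{\eta>0,\ x_n<2L+2\}\Subset B_A$. The top of $\mathcal K$ is that disc. For large universal $m$, the function $\varphi=c'O(e^{m\eta}-1)$ satisfies both inequalities of \eqref{star} in $\mathcal K$. For small $c'$, we have $\varphi\le w$ on $\overline{U^j}\cap\partial\mathcal K$. Hence $w\ge\varphi$ in $U^j\cap\mathcal K$. Since $\eta\ge\frac12$ on $B_{1/A}$, \eqref{osc} follows.

For interior balls, the corresponding decay follows directly from the weak Harnack inequality for $w^\pm$. Iteration gives, for a universal $a>0$,
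$$
|u_j(x)-u_j(y)|\le C|x-y|^a+C\|Z_j\|_\infty\qquad\text{in }U^j_{1/4}.
$$
So $u_j$ is within $C\|Z_j\|_\infty$ of the H\"older function $\inf_y(u_j(y)+C|x-y|^a)$. The Arzel\`a--Ascoli theorem yields $h$.

\emph{Step 2: the equation.} Suppose that $\varphi$ is quadratic, $G(D^2\varphi)<0$, and $h-\varphi$ has a strict local maximum at a point of $U_{1/4}$. Then $\FF_j(D^2\varphi,D\varphi,x)^+\to0$ in $L^q$ near that point. By (F1) and \eqref{sub}, $h-\varphi$ is there a uniform limit of solutions of $\PP^+(D^2w)+\lambda|Dw|\ge0$. This contradicts the maximum principle. The supersolution property is symmetric.

\emph{Step 3: the boundary condition.} Suppose that $\varphi\in C^1$, that $h-\varphi$ has a local minimum at $z\in\Gamma\cap B_{1/4}$, and that $\partial_n\varphi(z)>0$. Put
$$
\varphi_r(x)=h(z)+D\varphi(z)\cdot(x-z)-\eps r\,\Upsilon\big((x-z)/r\big).
$$
For small $\eps$, independent of $r$, we have $\PP^-(D^2\varphi_r)>0$ and $\partial_n\varphi_r>0$ near $\overline U\cap\overline B_{5r}(z)$. By \eqref{Ups}, $h-\varphi_r$ is at most $\vartheta\eps r$ at $z$ and at least $\eps r-o(r)$ on $\overline U\cap\partial B_{5r}(z)$. Fix $r$ small. For large $j$, the minimum of $u_j-Z_j-\varphi_r$ over $\overline{U^j}\cap\overline B_{5r}(z)$ is then attained in the open ball. This contradicts \eqref{star}. The same argument applies to $-h$, so \eqref{bc} holds.

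\emph{Step 4: general $b_j$.} The functions $w_j=(u_j-b_jx_n)/(1+|b_j|)$ are $C\delta_j$-solutions with $b=0$. By Steps 1--3, a subsequence converges to a profile $w$ in $B_{1/4}$. By Lemma \ref{dn}, there is a universal $r>0$ with $|w(re_n)-w(0)|\le r/4$. On the other hand,
$$
|w_j(re_n)-w_j(0)|\ge\frac{|b_j|r-2}{1+|b_j|}.
$$
Hence $\limsup|b_j|\le C$. Pass to a subsequence with $b_j\to b$, and take $h=(1+|b|)w+bx_n$.
\end{proof}

For a function $u$ on $U$, define the \emph{excess}
$$
E_u(x,r)=r^{-2}\inf_\ell\|u-\ell\|_{L^\infty(U_r(x))}.
$$

\begin{lemma}[{\bf Approximation Lemma}]\label{approx}
There are universal $\rho_0$ and $C_0$ with the following property. For every $N\ge1$ there is $\delta>0$, depending only on $N$ and universal constants, such that every $\delta$-solution satisfies
$$
\Big|\Big\{x\in U_{\rho_0}:\ \sup_{0<r\le\rho_0}E_u(x,r)>N\Big\}\Big|\le C_0N^{-s}.
$$
\end{lemma}

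\begin{proof}
Put $\rho_0=\rho_1/12$. Let $u_j$ be any sequence of $\delta_j$-solutions with $\delta_j\to0$. By Lemma \ref{comp} and Proposition \ref{profile}, along a subsequence there is $\tilde h$ such that
$$
\|\tilde h\|_{W^{2,s}(\R^n)}\le C,\qquad G(D^2\tilde h)=0\ \text{ a.e. in }U_{3\rho_0},\qquad\|u_j-\tilde h\|_{L^\infty(U^j_{2\rho_0})}\to0 .
$$
By (F5) and the maximal theorem, $|\{\sup_rE_{\tilde h}>N/2\}|\le C_2N^{-s}$ with $C_2$ universal. Put $w_j=u_j-\tilde h$. We shall show that
\begin{equation}\label{meas}
\big|\big\{x\in U^j_{\rho_0}:\ \sup_{r\le\rho_0}E_{w_j}(x,r)>\tfrac12\big\}\big|\to0 .
\end{equation}
Since $E_{u_j}\le E_{\tilde h}+E_{w_j}$, the lemma then follows by contradiction, with $C_0=C_2+1$.

We have $|U^j_1\setminus U|\to0$. Up to a set of small measure, $U_{\rho_0}$ is covered by finitely many balls $B$ with $4B\Subset U_{2\rho_0}$. So it suffices to prove \eqref{meas} on one such ball. Radii $r$ larger than that of $B$ are handled by uniform convergence.

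On $4B$,
$$
|\FF_j(D^2\tilde h,D\tilde h,x)|\le|G_j(D^2\tilde h)|+\omega_j|D^2\tilde h|+\mu_j+\delta_j|D\tilde h| .
$$
The right side lies in $L^p$ and tends to $0$ in $L^q$. Let $Z_j$ be given by (F1) for this right side, so that $Z_j\to0$ in $W^{2,q}$. By \eqref{sub}, fact (F4) applies to both $w_j+Z_j$ and $-w_j+Z_j$. Apply also (F5) to $Z_j$. For all $x\in B$ outside a set whose measure tends to $0$, we obtain affine functions $\ell_1,\ell_2$ with $\ell_1(x)=\ell_2(x)$ and
$$
\ell_1(y)-\tfrac12|y-x|^2\le w_j(y)\le\ell_2(y)+\tfrac12|y-x|^2\qquad\text{for }y\in2B .
$$
This forces $\ell_1=\ell_2$, and \eqref{meas} follows.
\end{proof}

\section{Global estimates: Proof of Theorem \ref{T1}}\label{S1}

Write $\|u\|=\|u\|_{L^\infty(\Omega)}$, and let $\mathcal D$ be the sum of norms on the right of \eqref{main}. Extend $g$ so that $\|g\|_{W^{1,p}(\R^n)}\le C\mathcal D$. Let $E$ be the excess of $u$ relative to $\Omega$. For $\eps>0$ put
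$$
\Theta(x)=\sup_{r\ge\eps}E(x,r)\ \text{ for }x\in\Omega,\qquad\Theta=0\ \text{ outside }\Omega .
$$
This function is lower semicontinuous and bounded by $\eps^{-2}\|u\|$. We shall bound $\|\Theta\|_{L^p}$ independently of $\eps$.

Let $N\ge1$, let $\delta$ be given by Lemma \ref{approx}, and set $\omega_0=\delta$. Let $r_1\le r_0/2$ be small. Both $N$ and $r_1$ are fixed in Step 4. For $y\in\overline\Omega$ and $R\le r_1$, the set $\Omega_R(y)$ contains a ball of radius $cR$.

\medskip
\emph{Step 1: the affine approximations.} Take $0\le\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Let $I\Theta$ be the convolution of $\Theta$ with $|x|^{1-n}\zeta(x/r_1)$. Young's inequality and the Calder\'on--Zygmund theorem give, with $C$ independent of $r_1$,
\begin{equation}\label{riesz}
\|I\Theta\|_{L^p}\le Cr_1\|\Theta\|_{L^p},\qquad\|DI\Theta\|_{L^p}\le C\|\Theta\|_{L^p}.
\end{equation}
Let $y\in\overline\Omega$ and $\eps\le R\le r_1$, and let $\ell$ attain the infimum in $E(y,R)$. We claim that
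\begin{equation}\label{slope}
|\ell|\le C\|u\|\quad\text{and}\quad|D\ell|\le C\phi\quad\text{on }B_R(y),\qquad\text{where }\phi=r_1^{-1}\|u\|+I\Theta .
\end{equation}

The first bound holds because $|\ell|\le2\|u\|$ on $\Omega_R(y)$. For the second, let $R_i=2^iR$ for $0\le i\le m$, where $r_1/2<R_m\le r_1$. Let $\ell_i$ be optimal for $E(y,R_i)$, with $\ell_0=\ell$. Then $|D\ell_m|\le C\|u\|/r_1$ and $|D\ell_i-D\ell_{i-1}|\le CR_iE(y,R_i)$. For $z\in\Omega_{R_i}(y)$ we have $E(y,R_i)\le4E(z,2R_i)\le4\Theta(z)$. So for every $x\in B_R(y)$,
$$
\sum_iR_iE(y,R_i)\le C\sum_iR_i^{1-n}\int_{B_{2R_i}(x)}\Theta\le CI\Theta(x).
$$
This proves \eqref{slope}.

On the $r_0$-neighbourhood of $\Omega$ define
$$
\mathfrak m=(|f|+k+\sigma\|u\|)\mathbf 1_\Omega+|Dg|+\|u\||D\gamma|+(\sigma+\|\gamma\|_\infty+|D\beta|)\phi,
$$
and set $\mathfrak m=0$ elsewhere. By \eqref{mult} and \eqref{riesz},
\begin{equation}\label{m}
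\|\mathfrak m\|_{L^p}\le C(r_1)\mathcal D+\eta(r_1)\|\Theta\|_{L^p},\qquad\text{where }\eta(r_1)\to0\text{ as }r_1\to0 .
\end{equation}
Neither $C(r_1)$ nor $\eta(r_1)$ depends on $u$ or $\eps$.

\medskip
\emph{Step 2: stopping balls.} Let $A=15/\rho_0^2$ and $t>t_0:=(A/r_1)^2\|u\|$. If $\Theta(x)>t$, put
$$
r=r_x=\sup\{r'\ge\eps:\ E(x,r')>t\}.
$$
Then $Ar\le r_1$. Since $r'^2E(x,r')$ is nondecreasing in $r'$, we have $E(x,r)\ge t$. Thus
\begin{equation}\label{stop}
\Theta\ge t/4\ \text{ on }\Omega_r(x),\qquad E(x,r')\le t\ \text{ for all }r'>r .
\end{equation}
Call $B_r(x)$ \emph{good} if $(\fint_{B_{Ar}(x)}\mathfrak m^q)^{1/q}\le c_1\mu_0\delta t$, where $c_1$ is a small universal constant.

\medskip
\emph{Step 3: the estimate on a good ball.} We claim that, if $r_1$ is small in terms of $\delta,\sigma,\mu_0,\beta,\gamma$, then every good ball satisfies
\begin{equation}\label{good}
|\{\Theta>A^2Nt\}\cap B_{5r}(x)|\le CN^{-s}r^n,
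\end{equation}
with $C$ universal.

If $B_{5r/\rho_0}(x)\subset\Omega$, let $y=x$ and $R=5r/\rho_0$. Otherwise take $y\in\partial\Omega\cap B_{5r/\rho_0}(x)$ and $R=10r/\rho_0^2$, and use the coordinate axes of (A3) at $y$. In both cases
$$
B_{5r}(x)\subset B_{\rho_0R}(y),\qquad B_R(y)\subset B_{Ar}(x).
$$
By \eqref{stop}, $E(y,R)\le T:=A^2t$. Let $\ell$ be optimal for $E(y,R)$, and define
$$
\tilde u(z)=\frac{(u-\ell)(y+Rz)}{TR^2}.
$$
Then $|\tilde u|\le1$. We check that $\tilde u$ is a $\delta$-solution. In the formulas below, $u$ and the data are evaluated at $y+Rz$.

The operator for $\tilde u$ is
$$
\FF(X,\xi,z)=T^{-1}\big[F(TX,D\ell+TR\xi,u,y+Rz)-f\big].
$$
It is $\sigma R$-Lipschitz in $\xi$. Take $G$ and $\omega$ from (A4) for $\Omega_R(y)$. By \eqref{slope},
$$
|\FF(X,0,z)-T^{-1}G(TX)|\le\omega|X|+C\mathfrak m/T .
$$
So conditions (i) and (ii) of Definition \ref{norm} hold for small $c_1$ and $r_1$.

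In the boundary case, the oblique field is $\beta/|\beta(y)|$. It is within $\delta$ of $e_n$ for small $r_1$. The boundary datum is
$$
\frac{\hat g-\gamma(u-\ell)}{TR|\beta(y)|},\qquad\text{where }\hat g=g-\gamma\ell-\beta\cdot D\ell .
$$
We have $|\gamma(u-\ell)|\le\|\gamma\|_\infty TR^2$, and $|D\hat g|\le C\mathfrak m$ on $B_R(y)$ by \eqref{slope}. Let $\bar g$ be the mean of $\hat g$ on $B_R(y)$, and put
$$
b=\frac{\bar g}{TR|\beta(y)|},\qquad\sg=\frac1{\mu_0}\Big(\frac{|\hat g-\bar g|}{TR}+\|\gamma\|_\infty R\Big).
$$
Poincar\'e's inequality gives $\|\sg\|_{W^{1,q}(B_1)}\le Cc_1\delta+C\mu_0^{-1}\|\gamma\|_\infty r_1\le\delta$. So (iii) holds too.

By Lemma \ref{approx}, there is a set of measure at most $C_0N^{-s}R^n$ outside which $E(z,r')\le NT$ for all $z\in\Omega_{5r}(x)$ and $r'\le\rho_0R$. For $r'>\rho_0R\ge5r$, \eqref{stop} gives $E(z,r')\le4E(x,2r')\le4t\le NT$. This proves \eqref{good}.

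\medskip
\emph{Step 4: conclusion.} By Vitali's lemma, $\{\Theta>t\}$ is covered by balls $B_{5r_i}(x_i)$, where the $B_{r_i}(x_i)$ are disjoint stopping balls. By \eqref{stop}, $\sum r_i^n\le C|\{\Theta\ge t/4\}|$. A ball that is not good lies in $\{\MM_q\mathfrak m>c\mu_0\delta t\}$. Hence, for $t>t_0$,
\begin{equation}\label{lambda}
|\{\Theta>A^2Nt\}|\le CN^{-s}|\{\Theta\ge t/4\}|+C|\{\MM_q\mathfrak m>c\mu_0\delta t\}| .
\end{equation}
Multiply by $pt^{p-1}$ and integrate. Since $q<p$, the maximal theorem gives
$$
(A^2N)^{-p}\|\Theta\|_{L^p}^p\le t_0^p|\Omega|+C_3N^{-s}\|\Theta\|_{L^p}^p+C(\mu_0\delta)^{-p}\|\mathfrak m\|_{L^p}^p,
$$
with $C_3$ universal. As $s>p$, we can fix a universal $N$ with $C_3N^{-s}\le\frac12(A^2N)^{-p}$. This fixes $\delta=\omega_0$. Then choose $r_1$ so small that Step 3 applies and the last term of \eqref{m} can be absorbed. Since $\|\Theta\|_{L^p}$ is finite, we conclude that $\|\Theta\|_{L^p}\le C\mathcal D$, uniformly in $\eps$.

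Let $u_\eps$ be the standard mollification of $u$. Where $d>\eps$, we have $|D^2u_\eps(x)|\le CE(x,\eps)\le C\Theta(x)$. Letting $\eps\to0$ gives $\|D^2u\|_{L^p(\Omega)}\le C\mathcal D$. Interpolation in the Lipschitz domain $\Omega$ bounds $\|Du\|_{L^p(\Omega)}$ and completes the proof. \qed

\section{Necessity: Proof of Theorem \ref{T2}}\label{S2}

The operators $F_\tau$ are equi-Lipschitz, so they converge locally uniformly to the positively homogeneous operator $F^\sharp$. Thus (a) implies (b), by Remark \ref{rec} and Theorem \ref{T1}.

Assume (b), and fix a ball $B\Subset\Omega$ of radius $16a$. Let $h$ solve $F^\sharp(D^2h)=0$ in $B$, with $|h|\le1$. By homogeneity, it suffices to bound $\|D^2h\|_{L^p(\frac12B)}$ independently of $h$. We do so by approximating a cut-off of $h$ by compactly supported solutions of equations for $F_\tau$.

Take $\zeta\in C_c^\infty(\frac34B)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\frac12B$, and put $w=\zeta h$. We claim that, in the viscosity sense and with $A>0$ independent of $h$,
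\begin{equation}\label{cut}
-A\le F^\sharp(D^2w)\le A .
\end{equation}
Where $\zeta>0$, a test function for $w$ has the form $\zeta\varphi$, with $\varphi$ a test function for $h$. By the interior gradient estimate, $|D^2(\zeta\varphi)-\zeta D^2\varphi|\le C$ at the contact point. So \eqref{cut} follows there from homogeneity. Where $\zeta(x)=0$, it follows from $|w(y)|\le C|y-x|^2$.

For small $\eps>0$, let $\Phi(t)=A\operatorname{sgn}(t)\min\{1,|t/\eps|^{1/2}\}$. Since $\Phi$ is bounded and continuous, Schauder's fixed point theorem gives a viscosity solution of
$$
F_\tau(D^2u_\tau)=\Phi(u_\tau-w)\ \text{ in }B,\qquad u_\tau=0\ \text{ on }\partial B .
$$
By the global H\"older estimate \cite[Chapter 4]{CC}, $u_\tau\to u_0$ uniformly along a sequence $\tau\to0$. The limit solves the same problem for $F^\sharp$. On $\{u_0>w+\eps\}$ we have $F^\sharp(D^2u_0)=A$, so this set is empty, by \eqref{cut} and comparison. Similarly $u_0\ge w-\eps$. Hence $|u_\tau-w|\le2\eps$ for small $\tau$ in the sequence.

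Suppose that $B_a(x_1)\subset B\setminus\frac34B$, so that $w=0$ in $B_a(x_1)$. Put $v=2\eps|x-x_1|^4/a^4$. For small $\eps$,
$$
\PP^+(D^2v)\le C\eps a^{-4}|x-x_1|^2\le Aa^{-2}|x-x_1|^2\le\Phi(v)\qquad\text{in }B_a(x_1).
$$
Since $\Phi$ is odd and nondecreasing, the maximum principle gives $|u_\tau|\le v$ in $B_a(x_1)$. In particular $u_\tau(x_1)=0$. So $u_\tau$ vanishes on the annulus $\frac{15}{16}B\setminus\frac{13}{16}B$. Redefine it to be $0$ on $\overline\Omega\setminus\frac78B$.

By (F2) and Lemma \ref{strong}, $u_\tau/\tau$ is an $L^p$-viscosity solution of \eqref{E}, with $g=0$ and a continuous $f$ satisfying $|f|\le A/\tau$. So (b) gives
\begin{equation}\label{nec}
\|D^2u_\tau\|_{L^p(\Omega)}\le C\big(\tau+\|u_\tau\|_\infty+A\big).
\end{equation}
Let $\tau\to0$ and then $\eps\to0$. We obtain $\|D^2w\|_{L^p}\le C$, which proves (a). \qed

\section{Weighted estimates: Proof of Theorem \ref{T3}}\label{S3}

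The weight $w$ is doubling. Also, there is $a>0$ such that $w(S)\le C(|S|/|B|)^aw(B)$ for all balls $B$ and measurable sets $S\subset B$. Choose $s>p$ with $as>\bar p$.

The operators $G$ lie in $\GG_s(CK)$. After decreasing $r_0$, the domain satisfies $(\mathrm H_s)$, by Lemma \ref{flat}. Both properties pass to the limit in Lemma \ref{comp}. Lemma \ref{dn} and Step 1 of Proposition \ref{profile}, run with the exponent $s$, now prove that proposition for this $s$. So Lemma \ref{approx} and \eqref{good} hold with this $s$.

Consequently every good ball satisfies
$$
w\big(\{\Theta>A^2Nt\}\cap B_{5r}(x)\big)\le CN^{-as}w(\Omega_r(x)).
$$
By doubling, \eqref{lambda} holds for the measure $w$, with $N^{-as}$ in place of $N^{-s}$. By Muckenhoupt's theorem, $\MM$ and $\MM_q$ are bounded on $L^{\bar p}_w$. Since $D\beta$ and $D\gamma$ are bounded and $I\Theta\le Cr_1\MM\Theta$, estimate \eqref{m} holds in $L^{\bar p}_w$, with $\mathcal D$ the sum of norms in Theorem \ref{T3}. Step 4 of Section \ref{S1} now applies with the exponent $\bar p<as$. \qed

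\section{Final conclusions: Sharpness of the statements}\label{final}

\noindent{\bf The boundary data.} Under (A2), the operator $u\mapsto\beta\cdot Du+\gamma u$ maps $W^{2,p}(\Omega)$ into $W^{1-1/p,p}(\partial\Omega)$. So the space for $g$ cannot be enlarged. Applying this operator to affine functions shows that the mapping property forces $\beta,\gamma\in W^{1-1/p,p}(\partial\Omega)$. For $p>n$ we assume no other regularity of them.

\medskip
\noindent{\bf The additive constant.} Let $n=5$ and $0<a<1$. Nadirashvili and Vl\u adu\c t \cite{NV} found a cubic form $P$ such that $W=P(x)/|x|^{1+a}$ solves a uniformly elliptic equation $G(D^2W)=0$ in $B_1$. The Hessian of $W$ is homogeneous of degree $-a$, and no $C^2$ function touches $W$ at $0$. So we may replace $G$ by $\limsup_{\tau\to0}G_\tau$ and assume that $G$ is positively homogeneous.

Let $F=\max\{G,\PP^+-1\}$, a truncation of the kind used in \cite{Kry,PT}. Then $F_\tau=\max\{G,\PP^+-\tau\}$. Hence $F^\sharp=\PP^+$ is convex, while $F_\tau\to G$ as $\tau\to\infty$. Suppose that \eqref{main} held for $F$ without the term $\|k\|_{L^p}$. Then the term $\tau$ would be absent from \eqref{nec}, and the argument of Section \ref{S2}, with $\tau\to\infty$, would give $W\in W^{2,p}(B_{1/2})$. This is false for $p\ge5/a$.

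\medskip
\noindent{\bf The domain.} Let $n=2$, $F=\Delta$, $\lambda=\Lambda=1$ and $\gamma=0$, and write $z=x_1+ix_2$. Let $\Omega$ be smooth except at $0$, near which it is the sector $\{|\arg z|<\pi/(2a)\}$ with $\frac12<a<1$. Let $\beta$ be smooth and oblique, and equal to $e_1$ near $0$.

The harmonic function $\operatorname{Re}z^a$ is comparable to $d\,|z|^{a-1}$. So the boundary Harnack principle shows that \eqref{H} holds when $p(1-a)<2$. On the other hand, as observed in \cite{DL}, a cut-off of $\operatorname{Re}z^{1+a}$ solves \eqref{E} with smooth data and is not in $W^{2,p}$ when $p(1-a)\ge2$. Thus Theorem \ref{T1} fails for general Lipschitz domains, and here \eqref{H} gives the exact upper threshold.

\medskip
\noindent{\bf The lower exponent.} In the same example $p_0=1$ and $p_*=\frac32$. Let $p=2/(1+a)>p_0$, for which \eqref{H} holds. The function $\operatorname{Re}z^{1-a}$ is harmonic, and its $x_1$-derivative vanishes on the sides of the sector. Multiply it by a fixed cut-off supported near $0$, and by a cut-off that vanishes in $B_\eps$ and equals $1$ outside $B_{2\eps}$. The right side of \eqref{main} stays bounded as $\eps\to0$, while $\|D^2u\|_{L^p}^p$ grows like $\log(1/\eps)$. So $p_*$ cannot be replaced by $p_0$ in Theorem \ref{T1}.

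\medskip
Two questions remain open. We do not know the optimal value of $p_*$, and in particular whether every $p>p_0$ is admissible in $C^1$ or convex domains. We also do not know whether \eqref{H} is necessary in general.

\end{document}
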